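\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,mathtools,microtype,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\title[Weak quadratic Jordan algebras]{Weak quadratic Jordan algebras need not be Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Ffour}{\mathbb{F}_4}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
We construct an algebra with $16$ elements that satisfies the identities of a unital quadratic Jordan algebra but loses them under scalar extension, answering a question raised by Gr\"uninger. We also prove that, over any commutative ring, the identities survive all scalar extensions if and only if $\{x,x,z\}=x^2\circ z$ holds.
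\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a commutative unital ring, and let $J$ be a $k$-module with an element $1\in J$ and a quadratic map $U\colon J\to\End_k(J)$ such that $U_1=\id$. We use the notation
\begin{gather*}
U_{x,z}=U_{x+z}-U_x-U_z,\qquad \{x,y,z\}=V_{x,y}z=U_{x,z}y,\\
x^2=U_x1,\qquad x^3=U_xx,\qquad x\circ y=V_xy=\{x,1,y\}.
\end{gather*}
One calls $J$ a \emph{weak quadratic Jordan algebra} if, for all $x,y\in J$,
\begin{align}
U_xV_{y,x}&=V_{x,y}U_x,\tag{Q1}\label{Q1}\\
U_{U_xy}&=U_xU_yU_x.\tag{Q2}\label{Q2}
\end{align}
It is a (unital) \emph{quadratic Jordan algebra} in the sense of McCrimmon~\cite{McCrimmon} if these identities hold \emph{strictly}, that is, in $J\otimes_kK$ for every commutative $k$-algebra $K$. We omit the word ``quadratic'' from now on.

Strictness, or an equivalent list of linearized identities, has been part of the definition since 1966; see \cite{McCrimmon,Jacobson,GPR}. Over a field with at least four elements it is automatic, by interpolation. Whether it is always automatic matters when scalar extensions are not at hand, for instance when one tries to recover a Jordan algebra from a Moufang set~\cite{DeMedtsSegev}. Gr\"uninger proved that every weak Jordan division algebra is a Jordan algebra~\cite{Gruninger_Axioms}. Both there and in~\cite{Gruninger_Cubic}, he left open whether there is any weak Jordan algebra that is not a Jordan algebra.

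We show that there is one (Theorem~\ref{thm:example}). The idea comes from Havlovec's counterexample to Werner's conjecture on null polynomials~\cite{Havlovec}. An upper triangular $2\times2$ matrix over $\Ftwo$ is either idempotent or the sum of a scalar and a nilpotent matrix. Hence, on a square-zero extension of the ring of these matrices, an expression containing the factor $x+x^2$ only has to be controlled near $0$ and $1$. Havlovec uses this to build a null polynomial, and we use it to perturb the operator $y\mapsto xyx$.

We then prove that the defect of this example is the only possible one: a weak Jordan algebra is a Jordan algebra if and only if $V_{x,x}=V_{x^2}$ for all $x$ (Theorem~\ref{thm:criterion}). As consequences, strictness is automatic over $k$ exactly when $k$ has no residue field $\Ftwo$, Gr\"uninger's theorem extends to local algebras over arbitrary base rings, and our example has the least possible order.

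\section{The counterexample}
In this section $\Ftwo[\eps]$ is the ring of dual numbers, so $\eps^2=0$. Juxtaposition of matrices denotes their ordinary product, and $[x,y]=xy+yx$.

\begin{thm}\label{thm:example}
Let
\[
J=\left\{\begin{pmatrix}\alpha&\mu\\0&\beta\end{pmatrix}\mathrel{\Big|}\alpha,\beta\in\Ftwo\text{ and }\mu\in\Ftwo[\eps]\right\},
\]
let $1$ be the identity matrix, and define
\[
U_xy=xyx+\eps[x+x^2,y].
\]
Then $J$ is a weak Jordan algebra over $\Ftwo$, but \eqref{Q1} fails in $J\otimes\Ffour$. In particular, $J$ is not a Jordan algebra.
\end{thm}

\begin{proof}
The set $J$ is an associative ring. Its strictly upper triangular matrices form an ideal $M$, which contains all commutators and satisfies $M^2=0$ and $\eps M\subseteq M$. Thus $U_xy\in J$. We have $U_0=0$ and $U_1=\id$, and $U_x1$ is the matrix square of $x$. Moreover,
\[
\{x,y,z\}=xyz+zyx+\eps[[x,z],y]
\]
is trilinear, so $U$ is a quadratic map over $\Ftwo$. We will use that
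\[
\{J,J,J\}\subseteq M,\qquad \{M,J,M\}=0,\qquad U_yM\subseteq M,\qquad [m,y]=\tr(y)m
\]
for $y\in J$ and $m\in M$. Note that \eqref{Q1} says $U_x\{y,x,z\}=\{x,y,U_xz\}$ for all $z$.

Assume first that $\tr(x)=1$. Then $x$ is idempotent, so $x+x^2=0$ and
\[
U_xy=xyx=\lambda(y)x,
\]
where $\lambda(y)\in\Ftwo$ is the diagonal entry of $y$ in the position where $x$ has the entry $1$. Since $\lambda(M)=0$, we get $U_x\{y,x,z\}=0$. Also $\{x,y,U_xz\}=2\lambda(z)U_xy=0$, which proves \eqref{Q1}. Since $\lambda(U_yz)=\lambda(y)\lambda(z)$, both sides of \eqref{Q2} send $z$ to $\lambda(y)\lambda(z)x$.

If $\tr(x)=0$, then $x=m$ or $x=1+m$ with $m\in M$, and in both cases $x+x^2=m$. Let $x=m$. Then
\[
U_xy=\eps\tr(y)m.
\]
Thus $U_xJ\subseteq\eps M$ and $U_xM=0$. It follows that both sides of \eqref{Q1} vanish, and that $U_xU_yU_x=0$. The same formula shows that $U_n=0$ for $n\in\eps M$, because $\eps^2=0$. Hence $U_{U_xy}=0$ as well.

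Finally, let $x=1+m$. Then
\[
U_xy=y+(1+\eps)\tr(y)m=uyu,
\]
where $u=1+(1+\eps)m$ satisfies $u^2=1$. So $U_x$ is a ring automorphism of $J$ which is its own inverse and fixes $M$ pointwise. It therefore preserves the formula defining $U$, that is, $U_xU_y=U_{U_xy}U_x$. This gives \eqref{Q2}. As for \eqref{Q1}, we have $[[y,z],x]=0$ because $\tr(x)=0$, and hence
\[
U_x\{y,x,z\}=\{y,x,z\}=yxz+zxy\in M.
\]
On the other hand, $U_xz=xzx+\eps\tr(z)m$ and $[x,xzx]=\tr(z)m$. We compute
\begin{align*}
\{x,y,xzx\}&=x(yxz+zxy)x+\eps\tr(y)\tr(z)m,\\
\{x,y,\eps\tr(z)m\}&=\eps\tr(y)\tr(z)m.
\end{align*}
Since $xnx=n$ for $n\in M$, adding these equations gives $\{x,y,U_xz\}=yxz+zxy$. This completes the proof that $J$ is a weak Jordan algebra.

We now extend scalars. Let $e=\begin{psmallmatrix}1&0\\0&0\end{psmallmatrix}$ and $g=\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$. For $m\in M$ we have
\[
U_ge=\eps g,\qquad \{g,e,e\}=g+\eps g,\qquad \{1,e,e\}=0,\qquad \{1,e,m\}=m.
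\]
Choose $\theta\in\Ffour$ with $\theta^2+\theta=1$, and put $x=1+\theta g\in J\otimes\Ffour$. By the definition of the scalar extension of a quadratic map, $U_x=\id+\theta U_{1,g}+\theta^2U_g$. Thus $U_xe=e+\theta g+\theta^2\eps g$, and
\[
\{x,e,U_xe\}=\theta g+\theta^2\eps g+\theta(g+\eps g)=\eps g\neq0.
\]
However, $U_x\{e,x,e\}=2U_xU_ex=0$. So \eqref{Q1} fails in $J\otimes\Ffour$.
\end{proof}

\begin{rem}
The ring in \cite{Havlovec} consists of the block matrices $\begin{psmallmatrix}A&B\\0&A\end{psmallmatrix}$, where $A$ and $B$ are $2\times2$ matrices over $\Ftwo$ and $A$ is upper triangular. If we write such a matrix as $A+\eps B$, then the ring underlying $J$ is the subring on which $B$ is strictly upper triangular. The element $\eps g$ is the very matrix that witnesses the failure of Werner's conjecture in \cite{Havlovec}.
\end{rem}

\section{The missing identity}
In the example above, $\{e,e,g\}=g+\eps g$ differs from $e^2\circ g=g$. We show that every counterexample has a defect of this kind. From now on, $J$ is a weak Jordan algebra over an arbitrary commutative ring $k$.

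Let $H$ be a homogeneous polynomial law on $J$. The ones we need are expressions built from $U$ that are homogeneous in a variable $x$. The \emph{linearization} $H_{i_1\dots i_n}(x_1,\dots,x_n)$ is the coefficient of $t_1^{i_1}\cdots t_n^{i_n}$ in $H(t_1x_1+\dots+t_nx_n)$, where the $t_j$ are indeterminates. Thus $H$ vanishes strictly if and only if all its linearizations vanish on $J$, and in that case they also vanish strictly. In particular, an identity on $J$ that is homogeneous of degree at most $2$ in each variable holds strictly, since it can be polarized. For the same reason, only the linearizations in $x$ matter for \eqref{Q1} and \eqref{Q2}.

\begin{lem}\label{lem:lin}
Suppose that $H$ vanishes on $J$.
\begin{enumerate}
\item[(i)] If $H$ has degree $3$, then $H_{21}(x,z)=-H_{21}(z,x)$ for $x,z\in J$, and this value is annihilated by $\lambda^2-\lambda$ for every $\lambda\in k$, in particular by $2$. If $H_{21}$ vanishes on $J\times J$, then $H$ vanishes strictly.
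\item[(ii)] If $H$ has degree $4$, then $H_{22}(x,z)=-H_{31}(x,z)-H_{31}(z,x)$ for $x,z\in J$. If $H_{31}$ vanishes on $J\times J$, then $H$ vanishes strictly.
\end{enumerate}
\end{lem}

\begin{proof}
In degree $3$ we have $0=H(x+\lambda z)=\lambda H_{21}(x,z)+\lambda^2H_{21}(z,x)$. Taking first $\lambda=1$, then $\lambda$ arbitrary, and then $\lambda=-1$ gives the first assertions. The remaining linearization $H_{111}$ is the polarization of $H_{21}$ in its first argument.

In degree $4$ the stated formula is the expansion of $H(x+z)=0$. So if $H_{31}$ vanishes, then so does $H_{22}$. The latter is quadratic in each argument, and its polarizations are $H_{211}$ and $H_{1111}$.
\end{proof}

The identities appearing in the next proof are standard for Jordan algebras and Jordan pairs, and the computations are in the style of \cite[Chapter~I]{Jacobson} and \cite[\S2]{Loos}. The point is to obtain them without assuming strictness.

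\begin{thm}\label{thm:criterion}
A weak Jordan algebra $J$ over a commutative ring is a Jordan algebra if and only if
\[
\{x,x,z\}=x^2\circ z\qquad\text{for all }x,z\in J.
\]
\end{thm}

\begin{proof}
Put $\delta_x=V_{x,x}-V_{x^2}$ and $F(x;y)=U_xV_{y,x}-V_{x,y}U_x$. The linearization $F_{21}$ with respect to $x$ is
\[
D(x,z;y)=U_xV_{y,z}+U_{x,z}V_{y,x}-V_{z,y}U_x-V_{x,y}U_{x,z}.
\]
By Lemma~\ref{lem:lin}(i), we have $D(x,z;y)=-D(z,x;y)$ on $J$, and $2F$ vanishes strictly.

\medskip
\emph{Step 1: identities valid in every weak Jordan algebra.}
Taking $x=1$ in \eqref{Q1} gives $V_{y,1}=V_{1,y}$. As $\circ$ is commutative, it follows that
\[
V_y=V_{y,1}=V_{1,y}=U_{1,y}.
\]
The left side of $U_x\{y,x,w\}=\{x,y,U_xw\}$ is symmetric in $y$ and $w$, so
\begin{equation}\label{eq:comm}
U_xV_{y,x}=V_{x,y}U_x=U_{x,U_xy}.
\end{equation}
For $y=1$ this reads
\begin{equation}\label{eq:comm1}
U_xV_x=V_xU_x=U_{x,x^2}.
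\end{equation}
Next, consider
\begin{align*}
D(1,z;y)&=V_{y,z}+V_zV_y-V_{z,y}-V_yV_z,\\
D(z,1;y)&=U_zV_y+V_zV_{y,z}-V_yU_z-V_{z,y}V_z.
\end{align*}
The first operator sends $1$ to $0$, and the second sends $1$ to $(V_z^2-V_{z^2}-2U_z)y$. They are negatives of each other, so
\begin{equation}\label{eq:square}
V_z^2=V_{z^2}+2U_z.
\end{equation}
Therefore $D(1,z;x)x=(2U_x+2V_{x^2}-V_{x,x}-V_x^2)z=-\delta_xz$, that is,
\begin{equation}\label{eq:delta}
\delta_xz=-D(1,z;x)x=D(z,1;x)x.
\end{equation}
In a Jordan algebra $D=0$, so the condition of the theorem is necessary. For the rest of the proof, assume that $\delta_x=0$ for all $x\in J$.

\medskip
\emph{Step 2: identities of low degree.}
Polarizing the assumption gives $\{x,y,z\}+\{y,x,z\}=(x\circ y)\circ z$. Reading this as an identity of operators on $z$, or on $x$, we get
\begin{equation}\label{eq:switch}
V_{x,y}+V_{y,x}=V_{x\circ y},\qquad V_{z,y}+U_{z,y}=V_zV_y.
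\end{equation}
The second formula shows that $D(1,x;z)=0$. Hence $D(x,1;z)=0$, which by the same formula means
\begin{equation}\label{eq:VU}
V_zU_x-U_xV_z+V_xU_{x,z}-U_{x,z}V_x=0.
\end{equation}
Applied to $w$, this is
\begin{equation}\label{eq:a}
z\circ U_xw-U_x(z\circ w)+x\circ\{x,w,z\}-\{x,x\circ w,z\}=0.
\end{equation}
Now polarize \eqref{eq:VU} in $x$ at the pair $(x,w)$, and apply the result to $x$. By the assumption and the polarization of \eqref{eq:square}, three of the six terms combine to
\[
z\circ\{x,x,w\}+w\circ\{x,x,z\}-2\{w,x^2,z\}=x^2\circ(z\circ w),
\]
and we obtain
\begin{equation}\label{eq:b}
x^2\circ(z\circ w)+x\circ\{w,x,z\}-\{x,x\circ z,w\}-\{x,x\circ w,z\}=0.
\end{equation}
By \eqref{eq:switch}, we have $\{x,w,z\}-\{w,x,z\}=x\circ(z\circ w)-w\circ(x\circ z)$. Subtracting \eqref{eq:b} from \eqref{eq:a} therefore gives
\[
z\circ U_xw+(V_x^2-V_{x^2}-U_x)(z\circ w)+(U_{x,w}-V_xV_w)(x\circ z)=0.
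\]
In view of \eqref{eq:square} and \eqref{eq:switch}, this says $z\circ U_xw+U_x(z\circ w)=\{x,w,x\circ z\}$. As an identity of operators on $w$, and on $z$, it becomes
\begin{align}
V_zU_x+U_xV_z&=U_{x,x\circ z},\label{eq:der}\\
V_{U_xw}+U_xV_w&=V_{x,w}V_x.\label{eq:der2}
\end{align}
Finally, take $z=w=y$ in \eqref{eq:a}. Using $\{x,y,y\}=x\circ y^2$ and \eqref{eq:square}, we find $y\circ U_xy=\{x,x\circ y,y\}-x^2\circ y^2$. The right side is symmetric in $x$ and $y$, so
\begin{equation}\label{eq:sym}
y\circ U_xy=x\circ U_yx.
\end{equation}

\medskip
\emph{Step 3: the identity \eqref{Q1} holds strictly.}
The identities \eqref{eq:square}, \eqref{eq:switch} and \eqref{eq:der} have degree at most $2$ in each variable, so they hold strictly. So does $V_xU_x=U_xV_x$, by \eqref{eq:VU} and Lemma~\ref{lem:lin}(i). By \eqref{eq:square}, the operators $V_x$ and $V_{x^2}$ then commute in every scalar extension.

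The law $P(x)=(x^2)^2-U_xx^2$ has degree $4$ and vanishes on $J$ by \eqref{Q2}. In every scalar extension, \eqref{eq:switch} gives
\begin{align*}
P_{31}(x,z)&=(V_{x^2}V_x-V_{x,x^2}-U_xV_x)z\\
&=(U_{x,x^2}-U_xV_x)z.
\end{align*}
This vanishes on $J\times J$ by \eqref{eq:comm1}. By Lemma~\ref{lem:lin}(ii), the law $P$ vanishes strictly, and hence so does $P_{31}$. Thus all of \eqref{eq:comm1} holds strictly.

We repeat this argument with $H(x)=U_{x^2}-U_x^2$, which also vanishes on $J$ by \eqref{Q2}. The following computation takes place in an arbitrary scalar extension. Polarizing \eqref{eq:der} in $x$ at the pair $(x,x^2)$ and using \eqref{eq:comm1}, we get
\[
U_{x^2,x\circ z}=V_zV_xU_x+U_xV_xV_z-U_{x,x^2\circ z}.
\]
By \eqref{eq:square} we have $x^2\circ z=x\circ(x\circ z)-2U_xz$, so \eqref{eq:der} gives
\[
U_{x,x^2\circ z}=V_{x\circ z}U_x+U_xV_{x\circ z}-2U_{x,U_xz}.
\]
Moreover, $V_zV_x-V_{x\circ z}-U_{x,z}=-V_{x,z}$ by \eqref{eq:switch}, and likewise with $x$ and $z$ interchanged. Altogether,
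\begin{align*}
H_{31}(x,z)&=U_{x^2,x\circ z}-U_{x,z}U_x-U_xU_{x,z}\\
&=2U_{x,U_xz}-V_{x,z}U_x-U_xV_{z,x}.
\end{align*}
Since $2F$ vanishes strictly, it follows that
\[
H_{31}(x,z)w=F(x;z)w-2F(x;w)z=F(x;z)w
\]
in every scalar extension. The right side vanishes on $J$, so $H$ vanishes strictly by Lemma~\ref{lem:lin}(ii). Hence $H_{31}$, and with it $F$, vanishes strictly. In particular $D=0$.

\medskip
\emph{Step 4: the identity \eqref{Q2} holds strictly.}
For $y\in J$, let $G(x)=U_{U_xy}-U_xU_yU_x$. By Lemma~\ref{lem:lin}(ii), it suffices to show that
\[
G_{31}(x,z)=U_{U_xy,\{x,y,z\}}-U_{x,z}U_yU_x-U_xU_yU_{x,z}
\]
vanishes for all $x,y,z\in J$. We claim that this is the case for a given $z$ if, for all $x,y\in J$,
\begin{align}
V_{z,y}U_x+U_xV_{y,z}&=U_{x,\{x,y,z\}},\tag{A}\label{A}\\
\{U_xy,y,z\}&=\{x,U_yx,z\},\tag{B}\label{B}\\
V_{y,x}V_{y,z}-V_{U_yx,z}&=U_yU_{x,z}.\tag{C}\label{C}
\end{align}
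Indeed, polarizing \eqref{B} in $x$ at the pair $(x,w)$ gives, as operators on $w$,
\begin{equation}\label{eq:Bpol}
V_{z,y}V_{x,y}-V_{z,U_yx}=U_{x,z}U_y.
\end{equation}
Polarizing \eqref{A} in $x$ at the pair $(x,U_xy)$ and using \eqref{eq:comm} gives
\[
U_{U_xy,\{x,y,z\}}=V_{z,y}V_{x,y}U_x+U_xV_{y,x}V_{y,z}-U_{x,\{U_xy,y,z\}}.
\]
By \eqref{B} and \eqref{A}, we have $U_{x,\{U_xy,y,z\}}=V_{z,U_yx}U_x+U_xV_{U_yx,z}$. The claim now follows from \eqref{eq:Bpol} and \eqref{C}.

For $z=1$, the conditions \eqref{A}, \eqref{B} and \eqref{C} are \eqref{eq:der}, \eqref{eq:sym} and \eqref{eq:der2}. Thus $G_{31}(x,1)=0$. Also $G_{31}(1,x)=0$, by \eqref{eq:der}. Lemma~\ref{lem:lin}(ii) yields $G_{22}(1,x)=0$, that is,
\[
U_{x\circ y}+U_{y,U_xy}=U_xU_y+U_yU_x+V_xU_yV_x.
\]
Interchanging $x$ and $y$ and subtracting, we obtain
\[
U_{y,U_xy}-U_{x,U_yx}=V_xU_yV_x-V_yU_xV_y.
\]
On the other hand, \eqref{eq:Bpol} with $z=1$ gives $V_{U_xy}=V_xV_{y,x}-V_yU_x$, and \eqref{eq:der2} gives $V_{U_yx}=V_{y,x}V_y-U_yV_x$. Hence
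\[
V_{U_xy}V_y-V_xV_{U_yx}=V_xU_yV_x-V_yU_xV_y.
\]
Comparing the last two displays and using \eqref{eq:switch}, we find $V_{U_xy,y}=V_{x,U_yx}$. So \eqref{B} holds for every $z$.

Polarizing \eqref{B} in $y$ gives $\{U_xy,w,z\}+\{U_xw,y,z\}=\{x,\{y,x,w\},z\}$. Substituting this into $D(x,z;y)w=0$, we get
\[
U_x\{y,z,w\}+\{U_xy,w,z\}=\{x,y,\{x,w,z\}\}.
\]
Up to the names of the variables, this is \eqref{A} when read as an identity of operators on $y$, and \eqref{C} when read as an identity of operators on $z$. So the claim applies to every $z\in J$, and the proof is complete.
\end{proof}

\begin{rem}
Theorem~\ref{thm:criterion} allows unital quadratic Jordan algebras to be defined without scalar extensions or linearizations. Over any commutative ring, they are given by the four axioms
\[
U_1=\id,\quad V_{x,x}=V_{x^2},\quad U_xV_{y,x}=V_{x,y}U_x,\quad U_{U_xy}=U_xU_yU_x,
\]
imposed on the elements of $J$ alone. By Theorem~\ref{thm:example}, the second axiom cannot be omitted.
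\end{rem}

\section{When strictness is automatic}
We keep the notation $\delta_x=V_{x,x}-V_{x^2}$. Recall that \eqref{eq:comm}--\eqref{eq:delta} hold in every weak Jordan algebra.

\begin{thm}
Every weak Jordan algebra over $k$ is a Jordan algebra if and only if there is no ring homomorphism $k\to\Ftwo$.
\end{thm}

\begin{proof}
Given such a homomorphism, regard the algebra of Theorem~\ref{thm:example} as an algebra over $k$. Then \eqref{Q1} fails in $J\otimes_k\Ffour=J\otimes_{\Ftwo}\Ffour$. If there is no such homomorphism, then no maximal ideal of $k$ contains all the elements $\lambda^2-\lambda$, so they generate the unit ideal. They annihilate $\delta_x$, by \eqref{eq:delta} and Lemma~\ref{lem:lin}(i). Hence $\delta_x=0$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{thm}\label{thm:local}
In every weak Jordan algebra $J$ we have $U_x\delta_x=U_{1-x}\delta_x=0$. In particular, $J$ is a Jordan algebra if $\ker U_x\cap\ker U_{1-x}=0$ for all $x\in J$.
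\end{thm}

\begin{proof}
Write $U=U_x$ and $V=V_x$. These operators commute, and $U_{x,x^2}=UV$, by \eqref{eq:comm1}. From \eqref{Q2} and its polarization in $y$ we get $U_{x^2}=U^2$, $U_{x^3}=U^3$ and $U_{x^2,x^3}=U^2V$. Since $U_{1+x}x=x+2x^2+x^3$, the identity \eqref{Q2} for the pair $(1+x,x)$ reads
\[
U+4U^2+U^3+2UV+2U^2V+U_{x,x^3}=(\id+V+U)^2U.
\]
Hence $U_{x,x^3}=U(V^2-2U)=UV_{x^2}$, by \eqref{eq:square}. But $U_{x,x^3}=UV_{x,x}$ by \eqref{eq:comm}, so $U_x\delta_x=0$. Expanding the definition shows that $\delta_{1-x}=\delta_x$, and therefore $U_{1-x}\delta_x=0$ as well. The last assertion follows from Theorem~\ref{thm:criterion}.
\end{proof}

\begin{rem}
An element $x$ is invertible when $U_x$ is. If $J$ is local, so that the noninvertible elements form a proper ideal, then $x$ or $1-x$ is invertible for every $x$. Thus every local weak Jordan algebra is a Jordan algebra. For division algebras this is the theorem of Gr\"uninger~\cite{Gruninger_Axioms}.
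\end{rem}

\begin{thm}
Every weak Jordan algebra with fewer than $16$ elements is a Jordan algebra.
\end{thm}

\begin{proof}
Suppose that $|J|<16$ and $a=\delta_xz\neq0$. By \eqref{eq:delta} and $2D=0$, the element $\delta_xz$ depends only on the classes of $x$ and $z$ modulo $2J$. In particular $J\neq2J$, and hence $1\notin2J$, since $U_1=\id$. From \eqref{eq:comm1} we get $x\circ x^2=2x^3$, so $\delta_xx=0$. Also $\delta_x1=0$ and $\delta_1=0$. It follows that $1,x,z$ are linearly independent in $J/2J$. Hence $|J|=8$ and $2J=0$.

By Theorem~\ref{thm:local}, we have $U_xa=U_{1+x}a=0$, and thus $V_xa=a$. Since $V_x$ annihilates $1$ and $x$, the elements $1,x,a$ form a basis of $J$ over $\Ftwo$, and $\ker V_x$ is spanned by $1$ and $x$. As $z+a$ lies in this span, $\delta_xa=a$. Moreover, $x^2\in\ker V_x$ and $V_{x^2}=V_x^2\neq0$, so $x^2$ equals $x$ or $1+x$. In the second case, $U_x(1+x)=(x^2)^2=x$, so $x^3=1$ and $U_x^3=\id$. This contradicts $U_xa=0$. Hence $x^2=x$.

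Put $e=x$ and $f=1+x$. Then $U_ee=U_e^21=U_{e^2}1=e$ and $U_ef=0$, and likewise with $e$ and $f$ interchanged. So $U_e$, $U_f$ and $V_e$ are the three coordinate projections for the basis $e,f,a$. By \eqref{Q2},
\[
U_eU_aU_e=U_fU_aU_f=0,
\]
and \eqref{eq:delta} gives $a=D(a,1;e)e=V_eU_ae$. Therefore $U_ae=a+\gamma f$ for some $\gamma\in\Ftwo$, and $U_af$ has $f$-coordinate $0$. Next, $e\circ a^2=V_a^2e=0$ and $a\circ a^2=0$, which forces $a^2\in\{0,1\}$. Comparing $f$-coordinates in $a^2=U_ae+U_af$ gives $a^2=\gamma1$.

By \eqref{Q2}, we have $U_{a+\gamma f}=U_aU_eU_a$. If $\gamma=0$, applying this to $e$ gives $a=0$. If $\gamma=1$, applying it to $1$ gives $a+e=a+f$. Both are impossible. Hence $\delta_x=0$ for all $x$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section*{Declaration on the use of LLMs}
This article, including its results and proofs, was produced by the language model Claude. The computations have not been checked with computer algebra or a proof assistant.

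\end{document}
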